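# A speciality criterion for Novikov conformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Novikov conformal algebra is special if it embeds into a commutative conformal algebra with a derivation. Kolesnikov and Nesterenko proved that a uniform bound on the locality of the generators is sufficient for speciality. We give a necessary and sufficient condition. We deduce that a locality function forces speciality if and only if each of its rows and each of its columns is bounded, and that homomorphic images of special algebras are special. The criterion is a sequence of conditions, and we show that none of them follows from the others. We also prove that every simple Novikov conformal algebra is special.

## 1. Known results and new results

The ground field $\Bbbk$ has characteristic zero, and "commutative" means commutative and associative. A *Novikov algebra* satisfies
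$$(a\circ b)\circ c-a\circ(b\circ c)=(a\circ c)\circ b-a\circ(c\circ b),\qquad a\circ(b\circ c)=b\circ(a\circ c).$$
A commutative algebra with a derivation $d\colon a\mapsto a'$ is a Novikov algebra under $a\circ b=a'b$.

A *conformal algebra* [K] is a $\Bbbk[\partial]$-module $V$ with a bilinear product $u_\lambda v=\sum_j\frac{\lambda^j}{j!}\,u_{(j)}v\in V[\lambda]$ such that $(\partial u)_\lambda v=-\lambda\,u_\lambda v$ and $u_\lambda \partial v=(\partial+\lambda)\,u_\lambda v$. Its *locality function* $N_V(u,v)$ is the least $n\ge0$ such that $u_{(j)}v=0$ for all $j\ge n$. A conformal algebra is called Novikov, or commutative, if its coefficient algebra is.

Let $C$ be a commutative conformal algebra with a derivation $D$, that is, a $\Bbbk[\partial]$-linear map satisfying the Leibniz rule. The product $(Du)_\lambda v$ makes $C$ a Novikov conformal algebra $C^{(D)}$. A Novikov conformal algebra $V$ is *special* if it embeds into some $C^{(D)}$. We then call $C$ an *envelope* of $V$.

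### Known results

Every ordinary Novikov algebra embeds into a commutative differential algebra [DL, BCZ]. Quadratic Novikov conformal algebras are special [KN1]. The strongest general result we know of is the following.

**Theorem (Kolesnikov–Nesterenko [KN2]).** *If a Novikov conformal algebra $V$ is generated by a set $X$ and $N_V\le M$ on $X\times X$ for a constant $M$, then $V$ is special.*

Their envelope satisfies $N_C(x,y)\le 3M$ and $N_C(D^ix,D^jy)\le(i+j)M$ for $x,y\in X$ and $i+j\ge1$. They also construct a non-special algebra. Finite simple Novikov conformal algebras over an algebraically closed field have since been classified in [KL].

### New results

We use the symmetric braces of a pre-Lie algebra (see [OG]), defined by $\{b;a\}=b\circ a$ and
$$\{b;a_1,\dots,a_{p+1}\}=\{b;a_1,\dots,a_p\}\circ a_{p+1}-\sum_{i=1}^p\{b;a_1,\dots,a_i\circ a_{p+1},\dots,a_p\}.$$
In particular, $\{a;x,y\}$ is the associator.

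View each $v\in V$ as a series $v(z)$ over the coefficient algebra of $V$, and put
$$T_0(x,y;a)=\{a(\zeta);x(w),y(z)\},$$
$$T_p(x,y;a_1,\dots,a_p)=y(z)\circ\{x(w);a_1(\zeta_1),\dots,a_p(\zeta_p)\}\qquad(p\ge1).$$
For $Y\subseteq V$, let $n_p^Y(x,y)$ be the least $n\ge0$ such that $(w-z)^nT_p(x,y;\dots)=0$ for **all** choices of the remaining arguments in $Y$. It is $\infty$ if there is no such $n$. Consider the conditions
$$L_p(Y):\qquad n_p^Y(x,y)<\infty\quad\text{for all }x,y\in Y.$$

**Theorem A.** *For a Novikov conformal algebra $V$ generated by a set $X$, the following are equivalent:*

1. *$V$ is special;*
2. *$L_p(V)$ holds for all $p\ge0$;*
3. *$L_p(X)$ holds for all $p\ge0$.*

*Consequently, homomorphic images of special algebras are special, and $V$ is special if and only if all its countably generated subalgebras are.*

Call a function $N\colon X\times X\to\mathbb Z_{\ge0}$ *separately bounded* if $\sup_aN(x,a)$ and $\sup_aN(a,x)$ are finite for each fixed $x$. An unbounded example is $N(k,l)=\min(k,l)+1$ on $X=\mathbb Z_{\ge0}$. Let $\mathrm{NovConf}(X;N)$ be the free Novikov conformal algebra with locality bound $N$; its construction is recalled in §2.

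The next theorem replaces the hypothesis of Kolesnikov and Nesterenko by the weakest possible one.

**Theorem B.** *For any $N\colon X\times X\to\mathbb Z_{\ge0}$, the following are equivalent:*

1. *every Novikov conformal algebra $V$ generated by $X$ with $N_V\le N$ on $X\times X$ is special;*
2. *$\mathrm{NovConf}(X;N)$ is special;*
3. *$N$ is separately bounded.*

In the uniformly bounded case, Proposition 5 also lowers the bounds $3M$ and $(i+j)M$ to $2M-1$ and $(i+j)(M-1)+1$. The bound $2M-1$ is optimal.

**Theorem C.** *For every set $E\subseteq\mathbb Z_{\ge0}$ there is a Novikov conformal algebra $V$ such that $L_p(V)$ fails exactly for $p\in E$.*

**Theorem D.** *Every simple Novikov conformal algebra is special. More precisely, it embeds into $(\operatorname{Cur}K)^{(D)}$ for some field extension $K$ of $\Bbbk$ and some derivation $D$.*

Here $\operatorname{Cur}K=\Bbbk[\partial]\otimes K$, with $\alpha_\lambda\beta=\alpha\beta$ for $\alpha,\beta\in K$. Simple means that the product is nonzero and there are no nonzero proper ideals. No finiteness is assumed.

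As in [KN2], we use the weight grading and realize envelopes by formal distributions. The non-special example of [KN2] is, in our terms, a failure of $L_0$. The main new tools are the ideal $R$ of §3, the identity (7), and the functionals of §5.

## 2. Preliminaries

### Realizations

A *realization* of a conformal algebra $V$ is an algebra $A$ with an injective linear map
$$V\to A[[z,z^{-1}]],\qquad v\mapsto v(z)=\sum_{m\in\mathbb Z}v(m)z^{-m-1},$$
such that the $v(m)$ span $A$ and
$$(\partial v)(m)=-m\,v(m-1),\qquad u(l)v(m)=\sum_{j\ge0}\binom lj(u_{(j)}v)(l+m-j).\tag{1}$$

We use the following standard facts [K, R]. The coefficient algebra is a realization, and a derivation $D$ of $V$ induces the derivation $v(m)\mapsto(Dv)(m)$ of it. In every realization,
$$(u_{(j)}v)(z)=\operatorname{Res}_w(w-z)^ju(w)v(z),\tag{2}$$
and $N_V(u,v)$ is the least $n$ with $(w-z)^nu(w)v(z)=0$. If $X$ generates $V$, then the $x(m)$ with $x\in X$ generate $A$.

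A set of series is *pairwise local* if for any two members $u,v$, possibly equal, some power of $w-z$ kills $u(w)v(z)$. *Dong's lemma* says that a pairwise local set generates a conformal algebra under $\partial=d/dz$ and the products (2). It holds over associative algebras [R] and over Novikov algebras [BK]. The span of the coefficients of the resulting conformal algebra is a realization of it.

An embedding of conformal algebras need not induce an embedding of coefficient algebras. We therefore record the following form of the usual dictionary between series and $\lambda$-products.

**Lemma 1.** *Let $f$ be a multilinear nonassociative polynomial in $n$ variables, let $P$ be a polynomial in the differences $z_i-z_j$, and let $v_1,\dots,v_n\in V$. If*
$$P\cdot f(v_1(z_1),\dots,v_n(z_n))=0$$
*in one realization of $V$, then this holds in every realization. It also holds for the images of the $v_i$ under any homomorphism of conformal algebras.*

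*Proof.* Put $\lambda_i=-\partial/\partial z_i$. For $c\in V$ define the symmetric series
$$\Delta_n(c)=\sum_{m_1,\dots,m_n}c(m_1+\dots+m_n)\,z_1^{-m_1-1}\cdots z_n^{-m_n-1}.$$
Comparing coefficients and using (1), we get
$$(\lambda_1+\dots+\lambda_n)\Delta_n(c)=-\Delta_n(\partial c),$$
$$\Delta_r(b)(z_1,\dots,z_r)\,\Delta_{n-r}(c)(z_{r+1},\dots,z_n)=\sum_j\frac{(\lambda_1+\dots+\lambda_r)^j}{j!}\,\Delta_n(b_{(j)}c).$$
Since $(z_i-z_j)\Delta_n(c)=0$ and $[z_i,\lambda_i]=1$, every polynomial $Q$ satisfies
$$(z_i-z_j)\,Q(\lambda)\Delta_n(c)=\Big(\frac{\partial Q}{\partial\lambda_i}-\frac{\partial Q}{\partial\lambda_j}\Big)(\lambda)\,\Delta_n(c).\tag{3}$$

These three rules rewrite $P\cdot f(v_1(z_1),\dots,v_n(z_n))$ as a finite sum
$$\sum_\alpha\lambda_1^{\alpha_1}\cdots\lambda_{n-1}^{\alpha_{n-1}}\Delta_n(c_\alpha).$$
The elements $c_\alpha\in V$ are obtained from the $v_i$ by conformal algebra operations, through formulas that depend only on $f$ and $P$.

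Suppose some $c_\alpha\ne0$, and choose such an $\alpha$ with $\sum\alpha_i$ maximal. By (3), multiplying the sum by $\prod_{i<n}(z_i-z_n)^{\alpha_i}$ gives $\prod_i\alpha_i!\cdot\Delta_n(c_\alpha)\ne0$. So the equation is equivalent to the vanishing of all $c_\alpha$ in $V$. Both claims follow. ∎

Thus $n_p^Y(x,y)$ can be computed in any realization, and it does not increase under homomorphisms. Also, $V$ is Novikov (or commutative) if and only if one realization is, and then all realizations are.

The proof translates the conditions $L_p$ into degree bounds. Condition $L_0$ says that the $\mu$-degree of $(a_\lambda x)_{\lambda+\mu}y-a_\lambda(x_\mu y)$ is bounded independently of $a$. Condition $L_1$ says the same of the $\lambda$-degree of $y_{\mu-\lambda}(x_\lambda a)$.

### Differential polynomials

For a set $X$, let $F$ be the unital polynomial algebra in the variables $x^{(i)}(m)$, where $x\in X$, $i\ge0$ and $m\in\mathbb Z$. It has the derivation $d\,x^{(i)}(m)=x^{(i+1)}(m)$. We call $x$ the *letter* of the variable $x^{(i)}(m)$ and $i-1$ its *weight*. Then $F=\bigoplus_nF_n$ is graded by weight, and $d$ has degree $1$.

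Dzhumadil'daev and Löfwall [DL] proved that the weight $-1$ part of an algebra of differential polynomials, with the product $a'b$, is the free Novikov algebra on the underived variables. So $F_{-1}$ is free on the $x(m)=x^{(0)}(m)$.

Let $J(N)$ be the ideal of the Novikov algebra $F_{-1}$ generated by the coefficients of all the series $(w-z)^{N(x,y)}x'(w)y(z)$. By definition [KN2], $\mathrm{NovConf}(X;N)$ is the conformal algebra generated by the series $x(z)$ over $F_{-1}/J(N)$. Every Novikov conformal algebra generated by $X$ with locality at most $N$ is a homomorphic image of it.

Derivations act on series coefficientwise. Induction on $p$ gives $\{b;a_1,\dots,a_p\}=b^{(p)}a_1\cdots a_p$ in any commutative differential algebra. So whenever a realization lies in such an algebra,
$$T_0=a''(\zeta)\,x(w)y(z),\qquad T_p=x^{(p)}(w)\,y'(z)\,a_1(\zeta_1)\cdots a_p(\zeta_p)\quad(p\geq 1).\tag{4}$$

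## 3. Proof of Theorem A

**(1) ⇒ (2).** Let $C$ be an envelope of $V$. The coefficient algebra of $C$ is a commutative differential algebra. The coefficients of the elements of $V$ span a realization of $V$ inside it, with the product $a'b$. By (4),
$$n_0^V(x,y)\le N_C(x,y),\qquad n_p^V(x,y)\le N_C(D^px,Dy)\quad(p\ge1).\tag{5}$$

**(2) ⇒ (3)** is trivial.

**(3) ⇒ (1).** Let $A$ be a realization of $V$, and write $A=F_{-1}/J$. Let $I$ be the differential ideal of $F$ generated by $J$. It is graded.

We have $I\cap F_{-1}=J$. This is the embedding theorem of [BCZ], and we recall the reason. The space $I\cap F_{-1}$ is spanned by elements $h\,d^sf$, with $f\in J$ and $h$ a monomial of weight $-s$. For a new differential variable $e$, the monomial $he^{(s)}$ has weight $-1$. By [DL] it is a linear combination of Novikov monomials, each containing $e$ once. Substituting $e=f$ gives $h\,d^sf\in J$.

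Hence $U=F/I=\bigoplus U_n$ is a graded commutative differential algebra with $U_{-1}=A$. Define
$$R_n=\{f\in U_n:\ U_{-1-n-s}\cdot d^sf=0\text{ for all }s\ge0\},\qquad R=\bigoplus_nR_n.$$
The space $R$ is $d$-stable, and it is an ideal by the Leibniz rule. Since $1\in U_0$, we have $R_{-1}=0$. So **$A$ embeds into $U/R$.**

Let $B\subseteq A$ be the set of all $x(m)$ with $x\in X$.

**Lemma 2.**

(a) *Let $n\ge0$ and $f\in U_n$. If $fb_1\cdots b_{n+1}=0$ for all $b_i\in B$, then $f\in R$.*

(b) *Let $f\in U_{-2}$. If $df=0$ and $fb''=0$ for all $b\in B$, then $f\in R$.*

*Proof.* (a) A monomial of weight $-1-n$ has at least $n+1$ underived factors. Hence $fU_{-1-n}=0$. Let $u$ be a product of $n+2$ elements of $B$. Then $fu=0$ and $du\in U_{-1-n}$, so
$$(df)u=d(fu)-f\,du=0.$$
Thus $df$ satisfies the hypothesis with $n+1$ in place of $n$. By induction, $U_{-1-n-s}\,d^sf=0$ for all $s$.

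(b) Since $df=0$, it suffices to show that $fU_1=0$. A monomial of weight $1$ has a factor $b^{(k)}$ with $b\in B$ and $k\ge2$, and $fb^{(k)}=d^{k-2}(fb'')=0$. ∎

For $x,y\in X$, abbreviate $n_p=n_p^X(x,y)$ and put $\nu=\max\{N_V(x,y),N_V(y,x)\}$. Define
$$e_0(x,y)=\max\{\nu,n_0\},\qquad e_s(x,y)=\max\{\nu,n_1,\dots,n_{s-1}\}\quad(s\ge1).$$
In particular $e_1=\nu$. All these numbers are finite by hypothesis.

**Lemma 3.** *Over $U/R$, the series $\Phi_{i,j}=x^{(i)}(w)y^{(j)}(z)$ is killed by $(w-z)^{e_{i+j}(x,y)}$.*

*Proof.* The case $i+j=1$ holds already over $U$, because $\Phi_{1,0}=x(w)\circ y(z)$ and $\Phi_{0,1}=y(z)\circ x(w)$.

Let $f$ be a coefficient of $(w-z)^{e_0}\Phi_{0,0}$. Then $df=0$ because $e_0\ge\nu$. By (4), $fb''=0$ for $b\in B$ because $e_0\ge n_0$. Lemma 2(b) gives $f\in R$.

Now let $s\ge2$, and assume the claim for $i+j=s-1$. The coefficients of $(w-z)^{n_{s-1}}\Phi_{s-1,1}$ have weight $s-2$. By (4), they kill every product of $s-1$ elements of $B$. So they lie in $R$ by Lemma 2(a), and $(w-z)^{e_s}$ kills $\Phi_{s-1,1}$ over $U/R$.

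Applying $d$ to the induction hypothesis gives
$$(w-z)^{e_s}\big(\Phi_{i+1,j}+\Phi_{i,j+1}\big)=0\qquad(i+j=s-1).$$
So the series $(w-z)^{e_s}\Phi_{i,j}$ with $i+j=s$ agree up to sign. One of them is zero, hence all are. ∎

By Lemma 3 and Dong's lemma, the series $x^{(i)}(z)$, for $x\in X$ and $i\ge0$, generate a commutative conformal algebra $C\subseteq(U/R)[[z,z^{-1}]]$. It satisfies
$$N_C(D^ix,D^jy)\le e_{i+j}(x,y),\tag{6}$$
where $D$ denotes the coefficientwise action of $d$. The map $D$ commutes with $\partial$, satisfies the Leibniz rule for the products (2), and sends generators to generators. So it is a derivation of $C$.

Since $A$ embeds into $U/R$, the map $v\mapsto v(z)\in(U/R)[[z,z^{-1}]]$ is injective. It commutes with $\partial$ and sends $u_{(j)}v$ to $\operatorname{Res}_w(w-z)^ju'(w)v(z)$. It sends $X$ into $C$, so it is an embedding $V\to C^{(D)}$. This proves (1).

**The consequences.** By Lemma 1, condition (2) of the theorem passes to homomorphic images.

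Subalgebras of special algebras are special. Conversely, suppose $V$ is not special. Then $n_p^V(x,y)=\infty$ for some $p,x,y$. For each $n$, choose arguments with $(w-z)^nT_p(x,y;\dots)\ne0$. These arguments, together with $x$ and $y$, generate a countably generated subalgebra that violates $L_p$. ∎

## 4. Separately bounded locality is sufficient

We prove (3) ⇒ (1) in Theorem B. Choose positive integers $r(x)$ and $c(x)$ with
$$N(x,a)\le r(x),\qquad N(a,x)\le c(x)\qquad\text{for all }a\in X.$$
By Theorem A, it suffices to show that for $x,y\in X$,
$$n_0^X(x,y)\le c(x)+c(y)-1,\qquad n_p^X(x,y)\le p\,\big(r(x)+r(y)-1\big)\quad(p\ge1).$$

We compute in the algebra $U$ of §3, whose construction uses no hypothesis on $V$. We use the following consequence of the binomial formula, valid for $r,s\ge1$:
$$(w-z)^{r+s-1}\in\big((w-\zeta)^r,\ (z-\zeta)^s\big)\subseteq\Bbbk[w,z,\zeta].\tag{$*$}$$

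**The case $p=0$.** We have
$$T_0=d\big(a'(\zeta)x(w)y(z)\big)-a'(\zeta)x'(w)y(z)-a'(\zeta)x(w)y'(z).$$
The first term is killed by $(w-\zeta)^{c(x)}$ and by $(z-\zeta)^{c(y)}$. By $(*)$ it is killed by $(w-z)^{c(x)+c(y)-1}$. The second term is killed by $(w-z)^{c(y)}$, and the third by $(w-z)^{c(x)}$. This gives the bound on $n_0^X$.

**The case $p\ge1$.** Taking the commutator with a multiplication operator lowers the order of a differential operator in $d$. So the iterated commutator of $d^{p-1}$ with the multiplications by $p$ elements $a_1,\dots,a_p$ is zero. Write $a_S=\prod_{i\in S}a_i$ for $S\subseteq\{1,\dots,p\}$, and let $S^c$ be the complement of $S$. Applying the commutator to $x'$ and isolating the term $S=\varnothing$ gives
$$x^{(p)}a_1\cdots a_p=\sum_{S\ne\varnothing}(-1)^{|S|+1}\,a_{S^c}\;d^{p-1}(x'a_S).\tag{7}$$

Substitute $x=x(w)$ and $a_i=a_i(\zeta_i)$, with $a_i\in X$. The term indexed by $S$ is killed by $(w-\zeta_i)^{r(x)}$ for any $i\in S$. Hence $T_p$ is killed by $\prod_{i=1}^p(w-\zeta_i)^{r(x)}$.

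The series $T_p$ also contains the factor $y'(z)a_i(\zeta_i)$, so it is killed by each $(z-\zeta_i)^{r(y)}$. Modulo these $p$ polynomials, $(*)$ shows that $(w-z)^{r(x)+r(y)-1}$ is a multiple of $(w-\zeta_i)^{r(x)}$ for every $i$. Its $p$-th power is then a multiple of $\prod_i(w-\zeta_i)^{r(x)}$ modulo the same polynomials, and therefore kills $T_p$. ∎

In particular, this reproves that finitely generated Novikov conformal algebras are special.

## 5. Obstructions

Put $\delta_k(w)=\sum_m\binom mk w^{-m-1}$ for $k\ge0$, and $\delta_{-1}=0$. Then $(w-1)\delta_k=\delta_{k-1}$. Writing $w-z=(w-1)-(z-1)$, we find
$$(w-z)^n\delta_s(w)\delta_t(z)=0\iff n>s+t.\tag{8}$$

Fix distinct letters $x,a\in X$ and integers $p,k\ge0$. Define a set $\Sigma_{p,k}(x,a)\subseteq F$ as follows.

- For $p=0$, it consists of the coefficients of
$$x'(w),\qquad a'(w)a(z),\qquad(w-\zeta)^{k+1}x(w)a'(\zeta).$$
- For $p\ge1$, it consists of all monomials of degree greater than $p+2$ and the coefficients of
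$$a'(w),\qquad x^{(i)}(w)x^{(j)}(z)\ \ (i+j\le p),\qquad(w-\zeta)^{k+1}x'(w)a(\zeta).$$

Let $I_{p,k}(x,a)$ be the differential ideal generated by $\Sigma_{p,k}(x,a)$ and by all variables whose letter is neither $x$ nor $a$. Put $p^*=\max(p-1,0)$.

**Lemma 4.** *Let $J$ be an ideal of the Novikov algebra $F_{-1}$ such that the series $u(z)$, $u\in X$, are pairwise local over $F_{-1}/J$. If $J\subseteq I_{p,k}(x,a)$, then in the conformal algebra that they generate,*
$$n_p^X(x,x)\ge 2k+1-p^*.$$

*Proof.* Let $G(w,z)=(w-z)^{p^*}\delta_k(w)\delta_k(z)$. We define a linear functional $\varphi\colon F\to\Bbbk$ coefficientwise. If $p=0$, set
$$\varphi\big(x(w)x(z)a''(\zeta)\big)=G(w,z)\,\delta_0(\zeta).$$
If $p\ge1$, set, for $i+j=p+1$,
$$\varphi\big(x^{(i)}(w)x^{(j)}(z)a(\zeta_1)\cdots a(\zeta_p)\big)=(-1)^jG(w,z)\,\delta_0(\zeta_1)\cdots\delta_0(\zeta_p).$$
Let $\varphi$ vanish on all other monomials.

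The definition is consistent with commutativity. For $p=0$, the series $G$ is symmetric. For $p\ge1$, the right side is symmetric in the $\zeta_s$, and
$$(-1)^iG(z,w)=(-1)^{i+p-1}G(w,z)=(-1)^jG(w,z).$$

We claim that $\varphi(h\,d^sg)=0$ for every monomial $h$, every $s\ge0$, and every listed generator $g$ of $I_{p,k}(x,a)$. For all but two kinds of generators, no monomial of $h\,d^sg$ lies in the support of $\varphi$. We check the two remaining kinds.

*Generators with the factor $(w-\zeta)^{k+1}$.* For all $i,l$, the series $\varphi\big(h\,x^{(i)}(w)a^{(l)}(\zeta)\big)$ is a linear combination of the $\delta_t(w)\delta_0(\zeta)$ with $t\le k$. By (8), it is killed by $(w-\zeta)^{k+1}$.

*The generators $x^{(i)}(w)x^{(j)}(z)$ with $p\ge1$ and $i+j\le p$.* A nonzero contribution requires that $h$ be a product of $p$ underived variables with letter $a$, and that $s=p+1-i-j\ge1$. The value is then a multiple of $\sum_t\binom st(-1)^{j+t}=0$.

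So $\varphi$ descends to $F_{-1}/J$. By (4), it sends $T_p(x,x;a,\dots,a)$ to $\pm G(w,z)$ times a product of factors $\delta_0$ in the remaining variables. By (8), this is not killed by $(w-z)^n$ when $n+p^*\le2k$. ∎

### End of the proof of Theorem B

The implication (1) ⇒ (2) is trivial. To prove (2) ⇒ (3), let $V=\mathrm{NovConf}(X;N)$ and let $a\ne x$ be letters.

Suppose $N(x,a)=k+1\ge1$. Then $J(N)\subseteq I_{1,k}(x,a)$. Indeed, consider a defining relation $(w-z)^{N(u,v)}u'(w)v(z)$. Its coefficients lie in this ideal in each of the four possible cases: $u$ or $v$ is a third letter; $u=a$; $u=v=x$; or $(u,v)=(x,a)$.

Suppose $N(a,x)=k+1\ge1$. In the same way, $J(N)\subseteq I_{0,k}(x,a)$. Here the cases are: a third letter; $u=x$; $u=v=a$; or $(u,v)=(a,x)$.

Lemma 4 now gives, for all $a\ne x$,
$$n_1^X(x,x)\ge2N(x,a)-1,\qquad n_0^X(x,x)\ge2N(a,x)-1.\tag{9}$$
If $V$ is special, the left sides are finite by Theorem A. So $N$ is separately bounded. ∎

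### The uniformly bounded case

**Proposition 5.** *Let $V$ be a Novikov conformal algebra generated by $X$, with $N_V\le M$ on $X\times X$ and $M\ge1$. Then $V$ has an envelope $C$ such that, for $x,y\in X$,*
$$N_C(x,y)\le2M-1,\qquad N_C(D^ix,D^jy)\le(i+j)(M-1)+1\quad(i+j\ge1).$$

*If $V=\mathrm{NovConf}(X;M)$ and $|X|\ge2$, then every envelope has $N_C(x,x)\ge2M-1$ and $N_C(Dx,Dx)\ge2M-1$. If moreover $M=2$, every envelope has $N_C(D^px,Dx)\ge p+2$ for all $p\ge1$. So the upper bounds are attained in these cases.*

*Proof.* Take the envelope of §3. By §4, $e_0(x,y)\le2M-1$.

We show by induction on $s\ge1$ that $e_s(x,y)\le s(M-1)+1$ for all $x,y\in X$. The argument refines one in [KN2]. The case $s=1$ is clear. Assume the claim for $s$, and compute $T_s(x,y;a_1,\dots,a_s)$ over $U/R$. By Lemma 3 for the pair $x,a_1$, it is killed by $(w-\zeta_1)^{s(M-1)+1}$. It is also killed by $(z-\zeta_1)^M$. By $(*)$, $n_s^X(x,y)\le(s+1)(M-1)+1$, which completes the induction. The upper bounds follow from (6).

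The first two lower bounds follow from (5) and (9).

For the last one, map all generators of $\mathrm{NovConf}(X;2)$ to the generator $e$ of the algebra $\Bbbk[\partial]e$ with $e_\lambda e=\lambda e$. This algebra is realized in $\Bbbk[t,t^{-1}]$, with $d=d/dt$, product $a'b$, and $e(m)=t^m$. With $z_1=w$ and $z_2=z$, we have $T_p(e,e;e,\dots,e)=\lambda_1^p\lambda_2\Delta_{p+2}(e)$. By (3), this is not killed by $(w-z)^{p+1}$. Now apply Lemma 1 and (5). ∎

### Proof of Theorem C

Two elements of a direct sum have components in only finitely many summands. So a direct sum satisfies $L_q$ if and only if every summand does. It therefore suffices to treat $E=\{p\}$.

Let $X=\{x,a_0,a_1,\dots\}$. Let $I\subseteq F$ be the differential ideal generated by all the sets $\Sigma_{p,k}(x,a_k)$, $k\ge0$, and by all monomials that involve two different letters $a_k$ and $a_l$. Put $J=I\cap F_{-1}$.

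Over $F_{-1}/J$, every product $u(w)\circ v(z)$ with $u,v\in X$ vanishes, with the possible exception of $a_k\circ x$ when $p=0$ and of $x\circ a_k$ when $p\ge1$. These products are killed by $(w-z)^{k+1}$. So the series $u(z)$ generate a Novikov conformal algebra $V$.

For every $k$ we have $I\subseteq I_{p,k}(x,a_k)$. Lemma 4 gives $n_p^X(x,x)=\infty$, so $L_p(V)$ fails.

Now let $q\ne p$. Let $V_k$ be the subalgebra generated by $x$ and $a_k$. Let $W_k\subseteq V_k$ be the $\Bbbk[\partial]$-span of the conformal monomials that involve $a_k$. Then $V=\Bbbk[\partial]x+\sum_kW_k$. To show that $n_q^V(u,v)<\infty$, we may assume by multilinearity that every argument of $T_q(u,v;\dots)$ lies in one of these summands.

*Suppose $u$ or $v$ lies in $W_k$.* Then $T_q$ vanishes unless all its arguments lie in $V_k$. The algebra $V_k$ is finitely generated, hence special. So $L_q(V_k)$ supplies a bound that is independent of the remaining arguments.

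*Suppose $u,v\in\Bbbk[\partial]x$.* Then $T_q(u,v;\dots)$ is a linear combination of derivatives of $T_q(x,x;\dots)$ with respect to $w$ and $z$. By (4), this last series vanishes over $F/I$:

- if $p=0$, it contains the factor $x'(z)$;
- if $q<p$, it contains $x(w)x(z)$ when $q=0$, and $x^{(q)}(w)x'(z)$ when $q\ge1$;
- if $q>p\ge1$, all its monomials have degree at least $q+2>p+2$.

Hence $L_q(V)$ holds. ∎

## 6. Proof of Theorem D

Let $V$ be simple, and let $A\subseteq U$ be as in §3, with $X=V$. We use the classical fact that the nilradical of a commutative differential $\mathbb Q$-algebra is an intersection of differential prime ideals [Ka]. In particular, it is $d$-stable.

Fix a nonzero product $c=a_{(j)}b$ in $V$.

**Step 1. Some element of $A$ is not nilpotent in $U$.**

Suppose the contrary, and let $b_1,\dots,b_r\in A$. A Novikov monomial of length $n$ in the $b_i$ is a sum of products of $n$ derivatives of the $b_i$, of total order $n-1$. In each such product, at least $n/2$ factors have order at most $1$. The finitely many elements $b_i$ and $b_i'$ are nilpotent. So all sufficiently long Novikov monomials in $b_1,\dots,b_r$ vanish.

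Let $S=\{a(0),\dots,a(j)\}$, and let $H$ be the ideal of $A$ generated by $S\circ A$. By (2), all coefficients of $c(z)$ lie in $H$. The elements of $V$ with all coefficients in $H$ form an ideal. It contains $c$, so it equals $V$. Hence $S\subseteq H$.

Thus each element of $S$ is a linear combination of Novikov monomials of length at least $2$, each having a factor from $S$. These expressions involve only finitely many elements of $A$. Substituting them into each other expresses the elements of $S$ through arbitrarily long monomials in a fixed finite set. So $S=\{0\}$ and $c=0$, a contradiction.

**Step 2. Passing to a field.**

By Step 1, there is a differential prime ideal $\mathfrak p$ of $U$ that does not contain $A$. Let $K$ be the fraction field of $U/\mathfrak p$, with the induced derivation $d$. The kernel of the map $V\to K[[z,z^{-1}]]$ is a proper ideal of $V$, so it is zero. From now on all series are over $K$. Since $c(z)\ne0$, we have $a'(w)\ne0$.

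**Step 3. All the series are supported at one point.**

Let $0\ne y\in V$. Let $P(w)$ generate the annihilator of $a'(w)$ in $K[w]$, and let $Q(z)$ generate the annihilator of $y(z)$ in $K[z]$. Neither is a unit, although a priori either may be zero.

The natural map $K[[w^{\pm1}]]\otimes_KK[[z^{\pm1}]]\to K[[w^{\pm1},z^{\pm1}]]$ is injective. So the annihilator of $a'(w)y(z)$ in $K[w,z]$ is the ideal $(P(w),Q(z))$. By locality, it contains a power of $w-z$. Hence, in an algebraic closure of $K$, every root of $P$ equals every root of $Q$.

It follows that, up to nonzero scalars, $P=(w-\tau)^i$ and $Q=(z-\tau)^l$ with $i,l\ge1$. Here $\tau\in K$, because the characteristic is zero. The element $\tau$ is determined by $P$, so it does not depend on $y$. Finally $\tau\ne0$, because multiplication by $w$ is invertible.

**Step 4. The embedding.**

Put $\varepsilon(z)=\sum_m\tau^mz^{-m-1}$. The equation $(z-\tau)^lg(z)=0$ is a two-sided linear recurrence of order $l$. Its solution space has the $K$-basis $\varepsilon,\partial\varepsilon,\dots,\partial^{l-1}\varepsilon$. So $V\subseteq C:=K[\partial]\varepsilon$.

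Formula (2) gives $(\alpha\varepsilon)_\lambda(\beta\varepsilon)=\alpha\beta\,\varepsilon$ for $\alpha,\beta\in K$. Thus $C\cong\operatorname{Cur}K$. The coefficientwise action $D$ of $d$ preserves $C$, since
$$D(\alpha\varepsilon)=\alpha'\varepsilon-\alpha\tau'\,\partial\varepsilon.$$
Therefore $V$ is a subalgebra of $C^{(D)}$. ∎

## 7. The improvements are strict

In both examples below, the algebra is a free $\Bbbk[\partial]$-module, and the unlisted products of basis elements are zero. All products of three elements vanish, so both algebras are Novikov.

**Example 1: Theorem B covers algebras that [KN2] does not cover for any choice of generators.**

Take the basis $u_k,v_k$ $(k\ge0)$, with $(u_k)_\lambda u_k=\lambda^kv_k$. For each $k$, any generating set contains an element $y$ whose $u_k$-coordinate $f(\partial)$ is nonzero. The $v_k$-coordinate of $y_\lambda y$ is $\lambda^kf(-\lambda)f(\partial+\lambda)$, so $N_V(y,y)>k$. Hence no generating set has uniformly bounded locality.

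This algebra is a homomorphic image of $\mathrm{NovConf}(\mathbb Z_{\ge0};N)$ with $N(k,l)=\min(k,l)+1$. So that free algebra has no uniformly bounded generating set either. By Theorem B, it and all its homomorphic images are special.

**Example 2: Theorem A covers algebras that Theorem B does not.**

Take the basis $x,u_k,v_k$ $(k\ge0)$, with $(u_k)_\lambda x=\lambda^kv_k$. All $T_p$ vanish, so the algebra is special by Theorem A.

Any generating set contains an element $y$ with nonzero $x$-coordinate $g(\partial)$. For each $k$, it also contains an element $a$ with nonzero $u_k$-coordinate $f(\partial)$. The $v_k$-coordinate of $a_\lambda y$ is $\lambda^kf(-\lambda)g(\partial+\lambda)$, so $N_V(a,y)>k$. Hence no generating set has separately bounded locality.
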